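# A Limit Law for the Persistent Homology of Ordinal Partition Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistence diagrams of ordinal partition networks have been observed to separate periodic from chaotic time series. We prove that they do so at unit lag, and we determine the limiting diagram for chaotic interval maps. For any ergodic signal of entropy $h_{KS}>0$, a well-sampled network of dimension $d$ has at least $e^{(h_{KS}-o(1))d}$ points in its diagram, while periodic and quasiperiodic sums of sinusoids give polynomially many. For every continuous, mixing, piecewise monotone map of topological entropy $h$, the fraction of points with lifetime at least $j$ tends to $e^{-h\lfloor 3j/4\rfloor}$, and the number of points per vertex tends to $e^h-1$. The diagram therefore measures the entropy, and lifetimes divisible by four have vanishing frequency. For almost every logistic map, the periodicity score and the normalized persistent entropy tend to 0 in the regular case and to 1 in the chaotic case. For maps of constant slope, the law also holds on finite records with small additive noise.

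## I. Introduction

A basic task in time series analysis is to decide from one scalar record whether a system is periodic or chaotic. One approach replaces each window of $d$ observations by the permutation that sorts it [1]. Joining permutations that occur in succession gives the ordinal partition network [2,3].

Myers, Munch and Khasawneh [4] computed the one-dimensional persistence diagram of this network under the shortest path metric. They reduced the diagram to three scores, $P$, $M$ and $E'$, and found in simulations that these are small for periodic signals and large for chaotic ones. Later work improved the empirical performance by using edge weights [5] and by replacing permutations with amplitude bins [6]. Güzel [7] compares several such constructions on classification benchmarks.

The evidence in these papers is experimental. On the theoretical side, Timofeyev et al. [9] compute a directed variant of persistence for cycle graphs, which model the periodic case. Gutierrez-del-Pozo et al. [8] show that persistent entropy detects a transition, provided that the diagram changes from dispersed to concentrated. To our knowledge, the diagram of the ordinal network of a chaotic system has not been determined, and none of the scores has been proved to detect chaos.

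More is known about the network itself. For piecewise monotone maps, the number of permutations grows at the rate of the topological entropy [10], and exact counts exist for shifts [11]. Ordinal networks have been used to estimate this entropy numerically [12]. For transition graphs of words, called Rauzy graphs, the cycle rank and its increments are governed by the number of words and by their two-sided extensions [13,14]. De Bruijn graphs, and Rauzy graphs of shifts of finite type, look locally like horocyclic products of trees [15,16]. These results on words motivate our method, but they do not apply directly, because permutations are not words over a fixed alphabet. Counts of bars have also been related to entropy in Floer theory [28].

In this paper we prove three theorems about the ordinal pipeline of [4] at unit lag. Theorem 1 shows that positive entropy forces exponentially many points in the diagram, whatever the dimension of the state space. Theorem 2, the main result, gives the limiting distribution of lifetimes for mixing interval maps,

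$$\frac{\#\{x\in D:\operatorname{pers}(x)\ge j\}}{|D|}\longrightarrow e^{-h\lfloor 3j/4\rfloor},$$

together with the limits of all three scores. The same distribution arises for the networks of [6] when the bins respect the turning points. Theorem 3 treats finite noisy records.

## II. Background

### A. Graphs

Walks in a directed graph may traverse arcs in either direction. The *displacement* of a walk is its number of forward steps minus its number of backward steps. A closed walk is *balanced* if its displacement is zero.

All chains have $\mathbb Z_2$ coefficients. For a connected graph $H$, let $Z(H)$ be its cycle space. Its dimension is $\beta(H)=\#\text{edges}-\#\text{vertices}+1$. Let $r_H(\ell)$ be the dimension of the subspace spanned by closed walks of length at most $\ell$.

### B. Ordinal partition graph

The *pattern* $\pi_t$ of dimension $d$ is the order type of $(x_t,\dots,x_{t+d-1})$, with ties broken by time. Deleting its last entry gives its *prefix*, and deleting its first entry gives its *suffix*.

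The directed graph $\vec G_{d,N}$ has the distinct patterns among $\pi_0,\dots,\pi_N$ as vertices, and the distinct pairs $(\pi_t,\pi_{t+1})$, $t<N$, as arcs. The suffix of the tail of an arc is the prefix of its head, so out-degrees are at most $d$. The graph of the entire series is $\vec G_d$, which equals $\vec G_{d,N}$ for large $N$. Dropping loops and directions gives the simple graphs $G_{d,N}$ and $G_d$ used in [4].

### C. Persistent homology

For a connected graph $G$, let $K_a$ be the complex of vertex sets whose diameter in the shortest path metric is at most $a$. Let $D=D(G)$ be the one-dimensional persistence diagram of this filtration. The lifetime $\operatorname{pers}(x)$ of a point is its death time minus its birth time. We write $n_j$ for the number of points with lifetime at least $j$, so $n_1=|D|$.

The following description is known in several forms [17–20]. We include a proof for completeness.

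**Lemma 1.** *For $j\ge1$, $n_j=\beta(G)-r_G(3j)$. All lifetimes are less than $\operatorname{diam}G$. For an ordinal partition graph, $G$ may be replaced by $\vec G$ in the formula.*

*Proof.* A fan of triangles shows that a walk of length at most $a$ is homologous in $K_a$ to the edge joining its ends. Hence $Z(G)\to H_1(K_a)$ is onto for $a\ge1$, and all classes are born at 1.

A closed walk of length at most $3a$ splits into three such walks, so it bounds in $K_a$. Conversely, replace each edge of $K_a$ by a fixed shortest path. This fixes $Z(G)$ and turns the boundary of each triangle into a closed walk of length at most $3a$. Thus $\dim H_1(K_a)=\beta(G)-r_G(3a)$. At $a=\operatorname{diam}G$ the complex is a full simplex.

Finally, the map $Z(\vec G)\to Z(G)$ is onto, and its kernel is spanned by closed walks of length at most two. It carries the span of the closed walks of length at most $3j$ onto the corresponding span. ∎

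### D. Point summaries of persistence diagrams

Let $\Lambda$ be the sum of the lifetimes and $V$ the vertex set. The scores of [4], the last of which normalizes the persistent entropy $E$ of [21], are

$$P=1-\frac{\max\operatorname{pers}}{\lceil |V|/3\rceil-1},\qquad M=\frac{|D|}{|V|},\qquad E'=\frac{E}{\log_2\Lambda},$$

where $E=\sum_{x\in D}\frac{\operatorname{pers}(x)}{\Lambda}\log_2\frac{\Lambda}{\operatorname{pers}(x)}$. We set $P=0$ if $|V|\le3$, and $E'=0$ if $|D|\le1$. A cycle graph has $P=E'=0$ and $M\le1/4$.

Lifetimes lie between 1 and $\operatorname{diam}G$. Hence, when $|D|\ge2$,

$$\log_2\frac{|D|}{\operatorname{diam}G}\le E\le\log_2|D|,\qquad 0\le1-E'\le\frac{\ln\operatorname{diam}G}{\ln|D|},\qquad 0\le 1-P\le\frac{\operatorname{diam}G}{\lceil|V|/3\rceil-1}.\tag{1}$$

### E. Interval maps

A *mixing map* will mean a continuous, topologically mixing map $f:[0,1]\to[0,1]$ with finitely many intervals of monotonicity, called laps. We use three standard facts. Throughout, $C$ and $c$ denote positive constants that do not depend on $d$.

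1. The topological entropy $h$ exceeds $\frac12\ln2$, and every nondegenerate interval is mapped onto $[0,1]$ by some iterate [23].
2. An increasing homeomorphism conjugates $f$ to a map with slopes $\pm\lambda$, where $\lambda=e^h$ [22]. This does not change patterns.
3. For a map with slopes $\pm\lambda$, put $\mathcal Rg(y)=\lambda^{-1}\sum_{f(x)=y}g(x)$. There are $\theta<1$ and a density $\rho$ of bounded variation, bounded away from zero, such that [24,25]

$$\Big\|\mathcal R^kg-\rho\int g\Big\|_\infty\le C\theta^k\|g\|_{BV}.\tag{2}$$

The measure $\mu=\rho\,dx$ is invariant and mixing, so almost every orbit is dense. By continuity, all dense orbits give the same graph $\vec G_d$.

## III. Method

By Lemma 1, we must count independent short cycles. We first show that unbalanced ones are rare. We then count the balanced ones by comparing networks of different dimensions.

### A. Unbalanced walks

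**Lemma 2.** *Fix $\ell$. In any ordinal partition graph of dimension $d$, at most $d^{O(1)}$ vertices lie on unbalanced closed walks of length at most $\ell$. Consequently $|D|\ge\beta(\vec G)-d^{O(1)}$.*

*Proof.* Take such a walk from $u$ to $u$, with displacement $q\in[1,\ell]$. Label the entries of a vertex reached at displacement $t$ by $t+1,\dots,t+d$. Adjacent vertices agree on common labels, and the labels $\ell+1,\dots,d-\ell$ are present throughout. So the comparisons in this middle block of $u$ are invariant under a shift by $q$.

Each residue class modulo $q$ in the block is therefore monotone. The comparison between the $i$th member of one class and the $j$th member of another depends only on $j-i$, and is monotone in $j$. It is thus fixed by a threshold with at most $d$ possible values. This leaves at most $2^qd^{q^2}$ middle blocks, each with at most $d^{2\ell}$ completions.

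A balanced closed walk of length at most three is zero as a chain. Since out-degrees are at most $d$, we get $r_{\vec G}(3)\le d^{O(1)}$, and Lemma 1 applies. ∎

### B. Comparing dimensions

In this subsection the series is a dense orbit of a mixing map. Write $V_d$, $A_d$, $Z_d$, $\beta_d$ and $r_d$ for the vertices, arcs, cycle space, cycle rank and function $r$ of $\vec G_d$. Put $p(d)=|V_d|$. A set, depending on $d$, is *negligible* if it has $o(p(d))$ elements. We write $a\approx b$ if $a-b=o(p(d))$.

Call $w\in V_{d-1}$ *free* if $(u,v)$ is an arc whenever $u\in V_d$ has suffix $w$ and $v\in V_d$ has prefix $w$. Call a pattern *$m$-separated* if, for each of its first $m$ entries and each of its last $m$ entries, one of the other $d-2m$ entries lies between the two in value.

**Proposition 3.**

*(i) $c\,d\lambda^d\le p(d)\le C\,d\lambda^d$, and $p(d+1)/p(d)\to\lambda$.*

*(ii) If $B\subset V_d$ is negligible, then so are the prefixes and suffixes of its members, and the patterns in $V_{d+1}$ with prefix or suffix in $B$.*

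*(iii) The patterns that are not free are negligible.*

*(iv) For fixed $m$, the patterns that are not $m$-separated are negligible.*

The proof is in Appendices A and B. Every arc comes from a pattern of dimension $d+1$. So by (ii), the vertices and arcs within a fixed distance of a negligible set are negligible. In particular, *closed walks of bounded length that meet a negligible set span a space of dimension $o(p(d))$.*

A 1-separated pattern is determined by its prefix and suffix. Hence $|A_d|\approx p(d+1)$, and

$$\beta_d\approx p(d+1)-p(d)\approx(\lambda-1)p(d).\tag{3}$$

**Proposition 4.** *For fixed $\ell$ and $k=\lfloor\ell/4\rfloor$, we have $r_d(\ell)\approx\beta_d-\beta_{d-k}$.*

*Proof.* Taking prefixes defines a graph map $\phi:\vec G_d\to\vec G_{d-1}$. It sends the arc $(u,v)$ to the arc from the prefix of $u$ to the suffix of $u$. Thus arcs with the same tail have the same image.

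A *source* of a closed walk is a visit to a vertex at which both adjacent arcs of the walk point away. A *sink* is defined in the opposite way. A *$j$-square* is a closed walk made of $j$ forward steps, $j$ backward steps, $j$ forward steps and $j$ backward steps. Let $S_d(k)$ be the span of the $j$-squares with $1\le j\le k$.

*Step 1: lifting.* For each arc $e=(w,w')$ of $\vec G_{d-1}$, choose $\hat e\in V_d$ with prefix $w$ and suffix $w'$. Take a closed walk in $\vec G_{d-1}$ through free vertices. At each visit to a vertex $w$, with adjacent arcs $e$ and $e'$, join $\hat e$ to $\hat e'$ as follows.

- If $e$ enters $w$ and $e'$ leaves it, use $\hat e\to\hat e'$.
- At a sink, use $\hat e\to v\leftarrow\hat e'$, for any $v$ with prefix $w$.
- At a source, use $\hat e\leftarrow u\to\hat e'$, for any $u$ with suffix $w$. Such a $u$ exists because $f$ is onto.

These arcs exist because $w$ is free. The three pieces project to $e$, $e+e'$ and $0$, respectively. So each arc of the original walk is counted once, at its head, and the lifted walk projects to the original chain. A $j$-square lifts to a $(j+1)$-square.

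By (iii), the cycles through free vertices have codimension $o(p(d))$ in $Z_{d-1}$. Hence $\phi:Z_d\to Z_{d-1}$ has a cokernel of dimension $o(p(d))$. The same then holds for $\phi^k$, so

$$\dim\ker(\phi^k|_{Z_d})\approx\beta_d-\beta_{d-k}.\tag{4}$$

*Step 2: lower bound.* Let $a_w$ and $b_w$ count the patterns in $V_d$ with suffix $w$ and with prefix $w$. If $w$ is free, the arcs whose two ends overlap in $w$ form a complete bipartite graph. Its 1-squares span $(a_w-1)(b_w-1)$ dimensions. Different $w$ use disjoint sets of arcs, so

$$\dim S_d(1)\ge\sum_{w\text{ free}}(a_wb_w-a_w-b_w+1)\approx|A_d|-2p(d)+p(d-1)\approx\beta_d-\beta_{d-1}.$$

Every 1-square lies in $\ker\phi$. By Step 1, $\phi S_d(k+1)$ contains all $j$-squares with $j\le k$ that pass only through free vertices. Therefore

$$\dim S_d(k+1)\ge\dim S_d(1)+\dim S_{d-1}(k)-o(p(d)).$$

By induction, $r_d(\ell)\ge\dim S_d(k)\ge\beta_d-\beta_{d-k}-o(p(d))$.

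*Step 3: directed walks are unique.* Consider two directed walks $u_0,\dots,u_m$ and $u'_0,\dots,u'_m$ with the same ends. Suppose that all $u_t$ are $m$-separated. We claim that the walks coincide.

Label the entries of $u_t$ and $u'_t$ by $t+1,\dots,t+d$, and take labels $i<j$. If $j\le d$, both patterns compare $i$ and $j$ as $u_0$ does. If $i>m$, both compare them as $u_m$ does. Otherwise $i\le m$ and $j>d$. Then some label in $(m,d]$ lies between $i$ and $j$ in value in $u_t$. Its comparisons with $i$ and $j$ fall under the first two cases, so transitivity gives the claim.

*Step 4: upper bound.* Call $u\in V_d$ exceptional if it lies on an unbalanced closed walk of length at most $\ell$, or if one of $u,\phi u,\dots,\phi^ku$ is not $\ell$-separated. These vertices are negligible by Lemma 2, (ii) and (iv).

Take a closed walk of length at most $\ell$ that avoids them. It is balanced. Delete backtracks cyclically, which changes neither the chain nor the displacement. If anything remains, it has at least two sources. Indeed, with one source it would consist of two directed walks of equal length with the same ends. These coincide by Step 3, giving a backtrack. In particular, a nonempty remainder has length at least four.

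Under $\phi$, the two steps at each source become a backtrack. So projecting and deleting backtracks shortens the walk by at least four. The argument can be repeated. After $k$ projections the length is at most $\ell-4k\le3$, so nothing remains.

All these walks therefore lie in $\ker\phi^k$. By (4), $r_d(\ell)\le\beta_d-\beta_{d-k}+o(p(d))$. ∎

### C. Logistic map example

The map $x\mapsto4x(1-x)$ has $\lambda=2$. Take a typical long block, and choose two extensions of $k$ terms into the past and two into the future. The four combinations form a $k$-square. It has length $4k$ and is filled at scale $\lceil4k/3\rceil$.

Proposition 4 says that such squares account for almost the whole diagram, and that those of length $4k$ contribute a fraction $2^{-k}$ of it. The limiting frequencies of the lifetimes $1,2,\dots,8$ are thus

$$\tfrac12,\ \tfrac14,\ \tfrac18,\ 0,\ \tfrac1{16},\ \tfrac1{32},\ \tfrac1{64},\ 0.$$

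## IV. Results

### A. Dynamic state detection for general systems

Let $(x_t)$ be a stationary ergodic process, for example an observable of an ergodic map or of a sampled flow. Its entropy $h_{KS}$ is the supremum of the entropy rates of its finite quantizations. This is the Kolmogorov–Sinai entropy of the system whenever the observations determine the state.

**Theorem 1.** *Suppose that $x_s\ne x_t$ almost surely for $s\ne t$, and let $0<h'<h_{KS}$. For any record lengths $N=N(d)\ge d^2$,*

$$\Pr\big(\vec G_{d,N}\text{ has at most }N/d^2\text{ arcs, and }|D(G_{d,N})|<e^{h'd}\big)\to0\qquad(d\to\infty).$$

*In particular, $|D(G_d)|\ge e^{h'd}$ almost surely for all large $d$. In contrast, every finite sum of sinusoids has $|D(G_{d,N})|\le d^{O(1)}$ for all $N$.*

The condition on the arcs says that the network is well sampled. It can be checked from the data.

*Proof.* We show that a small diagram would let us compress the record too much.

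By recurrence, the absence of ties implies that $x_0$ has no atoms. Divide the line into $Q$ equally likely intervals, and let $a_t\in\{1,\dots,Q\}$ be the one containing $x_t$. Choose $Q$ so that $(a_t)$ has entropy rate greater than $h'$.

Given a pattern, guess the symbol of each entry to be $\lceil Q\cdot\text{rank}/d\rceil$. The number of wrong guesses in the window is at most

$$\sum_{j<Q}\big|\#\{i:a_i\le j\}-\lfloor jd/Q\rfloor\big|.$$

By the ergodic theorem its expectation is $o(d)$. Put $m=\lfloor N/d\rfloor$. By Markov's inequality, with probability tending to one, the patterns $\pi_0,\pi_d,\dots,\pi_{(m-1)d}$ give the word $a_0\cdots a_{md-1}$ with $o(N)$ errors.

We count the words that can occur when this holds together with the event in the theorem. The errors can be specified in $e^{o(N)}$ ways. The graph is specified by at most $N/d^2$ patterns of dimension $d+1$. So the graph and $\pi_0$ can be specified in $e^{O(N\ln d/d)}=e^{o(N)}$ ways.

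Call an arc *branching* if its tail has out-degree at least two. At most one vertex has out-degree zero, so there are at most $2\beta$ branching arcs, where $\beta=\beta(\vec G_{d,N})$. Consider a directed walk of $d$ steps from a given vertex. Either it uses no branching arc and is forced, or its end is determined by its last branching arc and the time of that step. Hence $\pi_{(j+1)d}$ has at most $1+2d\beta$ possible values given $\pi_{jd}$.

By Lemma 2, $\beta\le e^{h'd}+d^{O(1)}$. The number of words is therefore at most

$$e^{o(N)}(1+2d\beta)^m\le e^{(h'+o(1))md}.$$

By the Shannon–McMillan–Breiman theorem, their total probability tends to zero.

The graph $G_d$ is almost surely constant. The assertion about it follows by taking $N\ge d^2(d+1)!$ so large that $G_{d,N}=G_d$ with probability at least $1/2$.

For a sum of sinusoids, all windows of length $d+1$ lie in a linear space of bounded dimension. The $\binom{d+1}{2}$ hyperplanes $x_i=x_j$ divide it into polynomially many faces. This bounds the number of arcs, and hence $|D|$. ∎

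### B. The lifetime law for interval maps

**Theorem 2.** *Let the series be a dense orbit of a mixing map with topological entropy $h$. As $d\to\infty$, the diagram $D$ of $G_d$ satisfies*

$$M\to e^h-1,\qquad \frac{n_j}{|D|}\to e^{-h\lfloor3j/4\rfloor}\quad\text{for every }j\ge1.\tag{5}$$

*Moreover,*

$$\frac Ed\to\frac h{\ln2},\qquad 1-E'=O\!\left(\frac{\ln d}d\right),\qquad 1-P=O(e^{-hd}).$$

*Proof.* Lemma 1 and Proposition 4 give

$$n_j=\beta_d-r_d(3j)\approx\beta_{d-\lfloor3j/4\rfloor}.$$

By (3) and Proposition 3(i), $n_j/p(d)\to(\lambda-1)\lambda^{-\lfloor3j/4\rfloor}$. This proves (5). Appendix C shows that $\operatorname{diam}G_d=O(d)$. The remaining statements follow from (1), since $|D|$ and $|V|$ have order $d\lambda^d$. ∎

Equivalently, the lifetime of a randomly chosen point converges in law to the $k$th positive integer not divisible by four, where $k\ge1$ has probability $(1-e^{-h})e^{-h(k-1)}$. The law depends on the map only through $h$.

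Both $\ln(1+M)$ and $\ln(n_1/n_2)$ converge to $h$. Since $h>\frac12\ln2$, the limit of $M$ exceeds $\sqrt2-1$, while a cycle graph has $M\le1/4$. So the threshold $M=1/3$ separates the two cases for large $d$. Appendix D proves (5) for coarse-grained networks.

### C. Dynamic state detection in the logistic family

Lyubich [26] proved that almost every map $f(x)=rx(1-x)$, $1<r\le4$, is regular or stochastic. In the regular case, an attracting periodic orbit attracts almost every point. In the stochastic case there is an absolutely continuous invariant measure. It is ergodic, has positive entropy, and describes almost every orbit. Its support is a cycle of $q$ intervals, on each of which $f^q$ is mixing [27].

**Corollary.** *For almost every $r$ and almost every initial point, discard a sufficiently long transient, independent of $d$. As $d\to\infty$, the scores $P$ and $E'$ of $G_d$ both tend to 0 if $f$ is regular, and both tend to 1 if $f$ is stochastic.*

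*Proof.* In the stochastic case, Theorem 1 gives $|D|\ge e^{cd}$, and hence $|V|\ge e^{cd}/d$. Appendix C gives $\operatorname{diam}G_d=O(d)$. Now apply (1).

In the regular case, let $q$ be the period. After excluding countably many $r$ and countably many initial points, the multiplier is nonzero and the orbit never lands on the cycle. Once the transient has passed, assign to $x_t$ a state: the periodic point it is near, and the side of that point on which it lies.

The state evolves with period $q$ or $2q$. It determines $\pi_t$, because terms near different periodic points are ordered as those points are, and later terms near the same point are closer to it. For $d>q$, the pattern also determines the state. The rank of $x_t$ among the first $q$ entries gives the periodic point, and its comparison with $x_{t+q}$ gives the side. Thus $G_d$ is a cycle graph or has at most two vertices, and $P=E'=0$. ∎

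### D. Effects of additive noise

Now let the observations be $y_t=x_t+\xi_t$. Some restriction on the record length is necessary. If $x$ is bounded and the noise is independent and Gaussian, of any fixed positive variance, then every pattern eventually occurs. Of the $(d+1)!$ patterns of dimension $d+1$, the $2\,d!$ whose first and last entries are adjacent in value give the same arc in pairs. So there are $d\cdot d!$ arcs, and Lemma 2 gives $M=d-1+o(1)$ for every signal.

Records of exponential length behave differently.

**Theorem 3.** *Build $G_{d,N}$ from $(y_t)$, and let $d\to\infty$.*

*(a) Suppose that $x$ is periodic, the $\xi_t$ are i.i.d. with a continuous distribution, and $\ln N=O(d)$. Then $D$ is empty with probability tending to one.*

*(b) Suppose that $x$ is the orbit of a uniformly distributed point under a mixing map with slopes $\pm\lambda$. Let the noise be independent of $x$, with any joint law satisfying $\mathbb E|\xi_t|\le\sigma$. If*

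$$N=\omega\,d\lambda^d,\qquad\omega\to\infty,\qquad\omega d^2\sigma\to0,$$

*then (5) holds in probability.*

The record length in (b) is optimal, up to the arbitrarily slow factor $\omega$, for visiting a positive fraction of the network. The permitted noise is nearly of order $(\ln N)^{-2}$.

*Proof.* (a) Let $q$ be the period, and take $s<t$. Among the multiples of $q$ in $[0,d)$, choose a set $I$ disjoint from $I+(t-s)$, with $|I|\ge\lfloor d/q\rfloor/2$. This is possible because linking $i$ to $i+t-s$ produces a union of paths.

The variables $y_{t+i}$, $i\in I$, are i.i.d. and independent of the $y_{s+i}$, $i\in I$. Hence $\Pr(\pi_s=\pi_t)\le1/|I|!\le e^{-cd\ln d}$. By a union bound, with probability tending to one no pattern repeats, and the graph is a path.

(b) We use the estimates of Appendix A, with $s_d=d\lambda^d$. By Lemma 5(a), all but $O(\eta s_d)$ arcs of the noiseless graph $\vec G_d$ are produced by an interval of length at least $c\delta/s_d$. By (A3), the record misses such an interval with probability at most $C/(\omega\delta)$. Since $\eta$ is arbitrary, the expected number of missed arcs is $o(s_d)$.

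Noise alters a transition only if $|x_i-x_j|\le|\xi_i|+|\xi_j|$ for two times in its window. Conditioning on the noise and using (A2), this has probability at most $Cd^2\sigma$. So the expected number of altered transitions is at most $CNd^2\sigma=o(s_d)$.

With probability tending to one, the observed graph therefore differs from $\vec G_d$ in $o(s_d)$ arcs and vertices. This changes $\beta$ by $o(s_d)$. A closed walk of length at most $\ell$ that uses a changed arc consists of changed arcs, and of arcs of $\vec G_d$ within distance $\ell$ of their ends. These are negligible by Proposition 3(ii), so $r(\ell)$ also changes by $o(s_d)$. Lemma 1 now gives (5). ∎

### E. Tabulated results

Table I collects the proved behavior as $d\to\infty$. A dash means that no claim is made.

| Signal | Number of points | $M$ | $P$ and $E'$ |
|---|---|---|---|
| Regular logistic map | $\le1$ | $\le1/4$ | $0$ |
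| Finite sum of sinusoids | $\le d^{O(1)}$ | – | – |
| Ergodic, no ties, $0<h_{KS}<\infty$ | $\ge e^{(h_{KS}-o(1))d}$ | – | – |
| Stochastic logistic map | exponential | – | $\to1$ |
| Mixing map of entropy $h$ | order $de^{hd}$ | $\to e^h-1$ | $\to1$ |
| Bounded signal with Gaussian noise | $\sim(d-1)\,d!$ | $\to\infty$ | – |

*Table I. The diagram of the full network $G_d$.*

## V. Conclusions

We have proved that the persistence diagram of an ordinal partition network detects positive entropy in any ergodic signal without ties. For mixing interval maps, the limiting distribution of lifetimes is explicit and determines the topological entropy. The observation in [4] that chaos produces many short loops thus has a precise form. Almost all of the loops come from independent choices of past and future around a common block.

The results have limits. They concern unit lag, so they cover maps, return maps and flows sampled once per lag. They do not cover the oversampled flows or the nearest neighbor graphs of [4]. They are asymptotic in $d$, and we give no rate in (5). Theorem 3(b) needs vanishing noise, so it is not comparable with the fixed signal-to-noise thresholds measured in [4,6]. We do not know whether (5) holds for higher-dimensional attractors. Proposition 4 shows that it would be enough to establish the ratio limit, with exponential growth, and parts (ii)–(iv) of Proposition 3 for them.

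## Appendix A: Counting cells

Let $f$ be a mixing map with slopes $\pm\lambda$. Put $n=d-1$, $s_d=d\lambda^d$ and $x_i=f^i(x)$, and write Leb for Lebesgue measure. Let $T$ consist of the turning points together with 0 and 1, and let $T_n=\bigcup_{j<n}f^{-j}T$.

A *cylinder* of order $n$ is a component of $[0,1]\setminus T_n$. It is determined by the laps containing $x_0,\dots,x_{n-1}$. On it, $f^i$ is affine with slope $\pm\lambda^i$ for $i\le n$, so its length is at most $\lambda^{-n}$.

Each preimage of a point $y$ under $f^j$ has a one-sided neighborhood that is mapped onto a one-sided neighborhood of $y$. So (2) gives $\#f^{-j}(y)\le2\lambda^j\|\mathcal R^j1\|_\infty\le C\lambda^j$, and

$$\#T_n\le C\lambda^n.\tag{A1}$$

For $i<j$, the slope of $f^j-f^i$ on a cylinder of order $j$ has modulus at least $\lambda^j-\lambda^{j-1}$. Hence $\{x:|x_i-x_j|\le\epsilon\}$ is a union of at most $C\lambda^j$ intervals, and

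$$\operatorname{Leb}\{x:|x_i-x_j|\le\epsilon\}\le C\epsilon.\tag{A2}$$

For an interval $J$, (2) gives $|\operatorname{Cov}_\mu(1_J,1_J\circ f^t)|\le C\theta^t\operatorname{Leb}J$. The number of visits to $J$ in $N$ steps thus has mean at least $cN\operatorname{Leb}J$ and variance at most $CN\operatorname{Leb}J$. By Chebyshev's inequality,

$$\operatorname{Leb}\{x:x_0,\dots,x_{N-1}\notin J\}\le\frac C{N\operatorname{Leb}J}.\tag{A3}$$

On a cylinder of order $n$, each function $f^n-f^m$ with $m<n$ has at most one zero. Removing these zeros splits the cylinder into at most $d$ open intervals, which we call *cells*. A tie $x_i=x_j$ with $i<j\le n$ implies $x_{n-j+i}=x_n$, so the pattern is constant on each cell. The functions $f^n-f^m$ are all monotone in the same direction, so different cells in one cylinder have different patterns. There are at most $Cs_d$ cells.

**Lemma 5.** *For each $\eta>0$ there are $\delta,\Delta>0$ such that, for large $d$:*

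*(a) at most $\eta s_d$ cells are shorter than $\delta/s_d$;*

*(b) the cells longer than $\Delta/s_d$ have total length at most $\eta$.*

*Proof.* (a) Fix $K$. Call a cylinder *wide* if neither endpoint lies in $T_{n-K}$. By (A1), all but $C\lambda^{n-K}$ cylinders are wide, and the others contain at most $C\lambda^{-K}s_d$ cells. The image of a wide cylinder under $f^n$ has distinct endpoints in the finite set $\bigcup_{i\le K}f^iT$. So its length is at least $\gamma\lambda^{-n}$, for some $\gamma=\gamma(K)>0$.

Discard the $O(K\lambda^n)=o(s_d)$ cells that end at an endpoint of a cylinder, or at a zero of $f^n-f^m$ with $m\ge n-K$. Each remaining cell lies between zeros of $f^n-f^m$ and $f^n-f^{m'}$, with $m<m'<n-K$. It is determined by its cylinder and the pair $(m,m')$.

These functions have slopes of modulus at most $2\lambda^n$. So if the cell is shorter than $\delta/s_d$, then $|x_m-x_{m'}|\le2\delta/d$ at its endpoints. By (A2) and the interval count preceding it, this inequality can hold in at most $C\delta\lambda^n/(\gamma d)+C\lambda^{m'}$ wide cylinders. Summing over $m<m'<n-K$ gives at most $C(\delta/\gamma+\lambda^{-K})s_d$ cells. Choose $K$ large and then $\delta$ small.

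(b) Divide $[0,1]$ into bins of length $b=1/\lceil d/K\rceil$. Let $U(x)$ be the total length of the bins that contain no $x_m$ with $m\le n/2$. By (A3), $\int U\le C/K$.

Let $\Gamma$ be a cell in a cylinder $Y$, and let $x\in Y$. For $m\le n/2$, the function $f^m$ varies by at most $\lambda^{-n/2}$ on $Y$. So $x_m$ cannot lie in $f^n\Gamma$ at a distance greater than $\lambda^{-n/2}$ from its ends, since otherwise $f^n-f^m$ would vanish in $\Gamma$.

Call $\Gamma$ long if $f^n\Gamma$ has length at least $6b$. For large $d$, the bins counted by $U(x)$ then cover at least half of $f^n\Gamma$. The images of the cells in $Y$ are disjoint. Hence the long cells in $Y$ have total length at most $2\lambda^{-n}U(x)$, for every $x\in Y$.

If $\operatorname{Leb}Y\ge\gamma\lambda^{-n}$, this total is at most $2\gamma^{-1}\int_YU$. The other cylinders have total length at most $C\gamma$, by (A1). So all long cells have total length at most $C\gamma+C/(\gamma K)$. Choose $\gamma$ small, then $K$ large, and take $\Delta=6K\lambda$. ∎

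It follows that *a family of cells has $o(s_d)$ members if and only if its total length tends to zero.*

## Appendix B: Proof of Proposition 3

We use only points with a dense orbit that never meets the forward orbit of $T$. They form a set of full measure, which is invariant under $f$ and $f^{-1}$. Such a point *realizes* the pattern of $(x_0,\dots,x_n)$. These points realize exactly the patterns and arcs of $\vec G_d$.

**Patterns nearly determine cells.** Let $f$ have $\kappa$ turning points. Sort $x_0,\dots,x_{n-1}$ as $y_1<\dots<y_n$. The pattern determines the signs of $f(y_{i+1})-f(y_i)$. Call $y_i$ a *fold* if the sign changes there, and call the pattern *full* if it has $\kappa$ folds.

In each gap $(y_i,y_{i+1})$, choose a point at which $f'$ has the sign of that difference. Each fold forces a turning point between two consecutive chosen points. So there are at most $\kappa$ folds. For a full pattern, the $j$th turning point lies between the two neighbors of the $j$th fold, in every realization.

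A full pattern therefore determines the laps of $x_0,\dots,x_{n-1}$, except that each fold has two possible laps. It comes from at most $2^\kappa$ cells. If every lap contains two of the $y_i$, the pattern is full. Hence the points with non-full patterns have measure tending to zero.

Lemma 5(b) now gives $p(d)\ge cs_d$, and the number of cells gives $p(d)\le Cs_d$. The last statement of Appendix A also passes to patterns:

$$B\subset V_d\text{ is negligible}\iff\operatorname{Leb}\{x:x\text{ realizes a pattern in }B\}\to0.\tag{B1}$$

**Part (ii).** There are at most $|B|$ prefixes and at most $|B|$ suffixes. The statement about extensions follows from (B1), since $\operatorname{Leb}f^{-1}Y\le C\operatorname{Leb}Y$ for every measurable $Y$.

**Part (iv).** Suppose that $m$-separation fails, and fix $\epsilon>0$. Either one of $m^2$ pairs of entries is within $\epsilon$, or the middle entries miss an interval of length $\epsilon$. The first event has measure at most $Cm^2\epsilon$, by (A2). The second has measure tending to zero, since almost every orbit is dense. Apply (B1).

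The remaining assertions rest on the following lemma.

**Lemma 6.** *All but a negligible set of $w\in V_d$ have the following property. For every realization $x$ of $w$, taking patterns gives a bijection from $f^{-1}(x)$ onto the set of patterns in $V_{d+1}$ with suffix $w$.*

*Proof.* Call an entry of $w$ *special* if it is a fold or the last entry. We impose two conditions.

1. The pattern $w$ is full, and the convex hull of its realizations misses $f(T)$.
2. In every $u\in V_{d+1}$ with suffix $w$, the first entry has an upper and a lower neighbor in value, and neither is special.

Both fail only on negligible sets. For the first, fix $x$ and $K$. Once $d$ is large, the pattern is full and none of $x_0,\dots,x_{K-1}$ is a fold, because the orbit eventually enters the gaps between these terms and the turning points. All realizations of the pattern then share the first $K$ laps of $x$, and so lie within $\lambda^{-K}$ of $x$. Since $x\notin f(T)$, condition 1 holds for all large $d$. Apply (B1).

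For the second, fix a point $z$. As $d$ grows, the neighbors of $z$ in its own orbit segment approach $z$, while the folds approach the turning points. So eventually neither neighbor is a fold. If the last entry is a neighbor, then $|f^dz-z|\le\epsilon$ once $d$ is large, and (A2) bounds the measure of this event by $C\epsilon$. The offending $u$, and hence their suffixes, are negligible.

Now suppose that $w$ satisfies both conditions, and let $x$ realize it. Let $u$ have suffix $w$ and be realized by $z'$. Put $x'=f(z')$. The image of the lap containing $z'$ is an interval with ends in $f(T)$. By condition 1 it contains $x$ as well as $x'$, so $x$ has a preimage $z$ in that lap.

Let $x'_i$ be a neighbor of $z'$. It is not special, so $i<n$, and $x_i$ and $x'_i$ lie in the same lap. If this is the lap of $z$, the comparison of $z$ with $x_i$ is determined by that of $x_0$ with $x_{i+1}$, which is recorded in $w$. Otherwise it is determined by the laps. In both cases it agrees with the comparison of $z'$ with $x'_i$. So $z$ has the same two neighbors as $z'$ and realizes $u$. This proves surjectivity.

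Two distinct preimages of $x$ have a turning point between them. If they gave the same pattern, then by condition 2 they would lie in one gap $(y_i,y_{i+1})$ with no special endpoint. But a gap containing a turning point has a fold as an endpoint. This proves injectivity. ∎

**Part (iii).** Let $w$ have the property in Lemma 6, let $u$ have suffix $w$, and let $v$ have prefix $w$. A realization $x$ of $v$ also realizes $w$, so some preimage of $x$ realizes $u$. Thus $(u,v)$ is an arc, and $w$ is free.

**The ratio limit in (i).** Fix $k$. For each $w\in V_d$, choose a realization $x_w$ at which the estimate (2) holds for $g=1$ and all exponents. By (ii), Lemma 6 can be applied $k$ times in succession outside a negligible set of $w$. This gives

$$p(d+k)\approx\sum_{w\in V_d}\#f^{-k}(x_w)=\lambda^k\sum_{w\in V_d}\big(\rho(x_w)+O(\theta^k)\big).$$

Compare this with the same formula for $k+1$. Since $\lambda^kp(d)\le Cp(d+k)$, we obtain

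$$\limsup_{d\to\infty}\left|\frac{p(d+k+1)}{p(d+k)}-\lambda\right|\le C\theta^k.$$

The left side does not depend on $k$, so it is zero. ∎

## Appendix C: The diameter

Let $f$ be continuous and piecewise monotone, with $\kappa$ turning points. Suppose that it cyclically permutes intervals $I_0,\dots,I_{q-1}$ with disjoint interiors, and that $g=f^q$ is mixing on each. We show that an orbit dense in their union has $\operatorname{diam}G_d=O(d)$. Theorem 2 uses the case $q=1$.

Give each $I_i$ a coordinate in which it has length one and $g$ has constant absolute slope. Split $I_0$ into at most $(\kappa+1)^d$ intervals on which $f,\dots,f^{d-1}$ are monotone. In the interior of each, $f^i=f^j$ has no solution if $i\not\equiv j\pmod q$. If $i<j$ are congruent, it has at most one solution, because an expanding affine branch of a power of $g$ has at most one fixed point. So some pattern $w$ is constant on an open interval $J\subset I_0$ of length at least $d^{-2}(\kappa+1)^{-d}$.

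Choose $a$ so that $g^a$ has absolute slope greater than four. An interval shorter than every lap of $g^a$ meets at most two laps, so $g^a$ at least doubles its length. All longer intervals cover $I_0$ within a bounded number of iterations, by fact 1 of Section II E and compactness. Hence $g^t(J)=I_0$ for some $t=O(d)$.

Every term of the series is therefore the image of some $z\in J$ after $O(d)$ steps. The orbit of $z$ is dense and has no ties. By continuity, its transitions occur in the given series. Thus every vertex is within distance $O(d)$ of $w$. ∎

## Appendix D: Coarse-grained networks

Divide $[0,1]$ into finitely many bins whose endpoints include the turning points of the mixing map $f$. Replace each pattern by the word listing the bins of $d$ consecutive terms, as in [6]. Then (5) still holds.

To see this, add the bin endpoints to $T$. Words of length $d$ then correspond to cylinders of order $d$. There are at most $C\lambda^d$ of these, each of length at most $\lambda^{-d}$. By the first paragraph of the proof of Lemma 5, all but $\eta\lambda^d$ have length at least $\gamma\lambda^{-d}$. So $p(d)$ has order $\lambda^d$, and (B1) holds.

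Lemma 6 holds for every word whose cylinder misses $f(T)$, because $f$ maps each bin monotonically onto an interval with ends in $f(T)$. Parts (ii) and (iii) of Proposition 3, and the ratio limit, follow as before.

Separation was used only to show that an arc determines a block of length $d+1$, and that a short directed walk is determined by its ends. Both facts are automatic for words. Lemma 2 holds because a block of period $q$ is determined by $q$ letters. The proofs of Proposition 4 and of (5) then apply unchanged. ∎
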